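\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\aS}{\mathfrak{S}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Geometric complexity theory and the border rank of cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Geometric complexity theory proposes to prove lower bounds by finding an irreducible representation that occurs in one coordinate ring and is absent from another.
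B\"urgisser, Ikenmeyer and Panova showed that such occurrence obstructions fail for the determinant versus the permanent, by an argument that depends on padding.
Border rank involves no padding, and there the strength of occurrence obstructions has remained open.
We determine it for cubic forms, up to a factor $m^{o(1)}$.
For every $\varepsilon>0$ and all large $m$, every irreducible representation in the coordinate ring of the space of cubics in $m$ variables already occurs in the coordinate ring of the cubics of border Waring rank at most $m^{1+\varepsilon}$.
The exponent $1$ is optimal.
In particular, occurrence obstructions for the border Waring rank of $\tr(X^3)$ cannot show that the exponent of matrix multiplication exceeds $2$.
\end{abstract}
\maketitle

\section{Statement of the result}
Let $\IA_m$ be the space of complex cubic forms in $m$ variables. Let $\Sigma_r\subseteq\IA_m$ be the closure of the set of sums of $r$ cubes of linear forms.
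The group $\GL_m$ acts on the coordinate rings $\IC[\IA_m]$ and $\IC[\Sigma_r]$.
We prove that if $\varepsilon>0$, $m\ge m_0(\varepsilon)$ and $r\ge m^{1+\varepsilon}$, then the same irreducible representations occur in both rings, in all degrees. This is Theorem~\ref{thm:main}.

\section{Introduction}
The \emph{border Waring rank} of a cubic $f$ is the least $r$ with $f\in\Sigma_r$.
For a general $f\in\IA_m$ it is of order $m^2$. Proving a superlinear lower bound for explicit cubics is a basic open problem.
The main example is $\tr(X^3)$, where $X$ is an $n\times n$ matrix of variables and $m=n^2$.
By \cite{CHILO} its border Waring rank is $n^{\omega+o(1)}$, where $\omega$ is the exponent of matrix multiplication.

\subsection{Preliminaries and occurrence obstructions}
We identify a partition $\la$ with its Young diagram. We write $|\la|$ for its size, $\ell(\la)$ for its number of rows, and $[\la]$ for the corresponding irreducible representation of $\aS_{|\la|}$.
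The sum $\la+\mu$ is taken row by row, so its columns are those of $\la$ together with those of $\mu$.

The irreducible constituents of $\IC[\IA_m]_d\simeq\Sym^d\Sym^3\IC^m$ are labelled by partitions $\la$ of $3d$ with $\ell(\la)\le m$.
By Schur--Weyl duality, the multiplicity of $\la$ is the \emph{plethysm coefficient}
\begin{equation}\label{eq:pleth}
a_\la=\dim\,[\la]^{\aS_3\wr\aS_d}.
\end{equation}
A highest weight vector of weight $\la$ is a polynomial in the coefficients $f_{ijk}$ of $f$. Each of its monomials contains the index $i$ exactly $\la_i$ times.
For a $\GL_m$-stable variety $Z\subseteq\IA_m$, the type $\la$ occurs in $\IC[Z]$ if and only if some highest weight vector of weight $\la$ does not vanish on $Z$.
Since $\Sigma_r$ is irreducible, multiplying highest weight vectors gives the \emph{semigroup property}: if $\la$ and $\mu$ occur in $\IC[\Sigma_r]$, then so does $\la+\mu$.

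An \emph{occurrence obstruction} for $(f,r)$ is a type $\la$ that occurs in $\IC[\overline{\GL_mf}]$ but not in $\IC[\Sigma_r]$. Its existence proves $f\notin\Sigma_r$.
For $r\ge m$ one can instead compare the $\GL_r$-orbit closures of $f$ and of $x_1^3+\dots+x_r^3$. This gives the same obstructions, because only types with at most $m$ rows occur for $f$, and their highest weight vectors involve only $x_1,\dots,x_m$.

Occurrence obstructions were proposed by Mulmuley and Sohoni \cite{MS1,MS2}.
B\"urgisser and Ikenmeyer \cite{BI11,BI13} brought them to border rank. They obtained the lower bound $\frac32n^2-2$ for the matrix multiplication tensor, which is linear in the dimension $n^2$.
For cubic forms, the question raised by this programme is the following.

\begin{question}\label{q}
Is there an $\varepsilon>0$ such that occurrence obstructions prove the lower bound $m^{1+\varepsilon}$ for cubics in $m$ variables, for infinitely many $m$? In particular, can they prove $\omega>2$ by means of $\tr(X^3)$?
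\end{question}

\subsection{Earlier work}
The closest result is the theorem of B\"urgisser, Ikenmeyer and Panova \cite{BIP}, which follows work of Ikenmeyer and Panova \cite{IP}. It states that occurrence obstructions cannot prove superpolynomial bounds for the padded permanent.
The padding forces a very long first row, which their constructions need.
Gesmundo, Ikenmeyer and Panova \cite{GIP} treat an unpadded model, but for the coordinate ring of an orbit and not of its closure.
We use the common plan of these papers, which is to group the columns of $\la$ into pieces that occur and to apply the semigroup property. As in \cite{BIP}, we combine this with the absence of equations of low degree.

We know of no published bound on the strength of occurrence obstructions for cubics that is better than the generic rank.
For $\tr(X^3)$ one also has the upper bounds on $\omega$, most recently $\omega\le9/4$ \cite{OAI}.
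The linear barriers for rank methods \cite{EGOW,Buc} do not answer Question~\ref{q}. They concern minors of matrices of linear forms, and other equations can go beyond them \cite{DM}.

\subsection{The main result}
The answer to Question~\ref{q} is negative.

\begin{theorem}[{\bf Main Result}]\label{thm:main}
For every $\varepsilon>0$ there is an $m_0$ with the following property.
If $m\ge m_0$ and $r\ge m^{1+\varepsilon}$, then every $\la$ with $\ell(\la)\le m$ and $a_\la>0$ occurs in $\IC[\Sigma_r]$.
\end{theorem}

\begin{corollary}
Let $m\ge m_0(\varepsilon)$ and $r\ge m^{1+\varepsilon}$. Then no $f\in\IA_m$ has an occurrence obstruction for $(f,r)$.
In particular, for $\tr(X^3)$ such obstructions prove no lower bound beyond $n^{2+o(1)}$.
\end{corollary}

\begin{remark}
The exponent is optimal. If $f$ needs all $m$ variables, then some type with $m$ rows occurs for $f$, and this type does not occur in $\IC[\Sigma_{m-1}]$.

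The theorem concerns occurrences and cubic forms only. We do not exclude obstructions that compare nonzero multiplicities, which can be stronger \cite{DIP}. We also do not prove the analogous statement for the action of $\GL_m^3$ on $\IC^m\otimes\IC^m\otimes\IC^m$.
\end{remark}

The proof rests on two propositions. We know of no published source for either, so we prove both in full.

\begin{proposition}\label{pro:pos}
For every $\tau>0$ there is an $n_0$ with the following property.
If $n\ge n_0$ is divisible by $3$ and $\la\vdash n$ has at most $n^{2/3-\tau}$ rows and at most $n^{2/3-\tau}$ columns, then $a_\la>0$.
\end{proposition}

\begin{proposition}\label{pro:degree}
There is an absolute constant $C$ with the following property. If a nonzero polynomial of degree at most $d$ vanishes on $\Sigma_r\subseteq\IA_m$, then
\[
r\le C\big(d^{2/3}\Lambda^2+m\Lambda^5\big),\qquad\text{where }\Lambda=1+\ln d .
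\]
\end{proposition}

Proposition~\ref{pro:pos} is proved in Section~\ref{sec:pos}, and Proposition~\ref{pro:degree} in Sections~\ref{sec:rankone} and~\ref{sec:degree}.
The classical form of the latter is $r<d$ \cite{LM}. See \cite{HIL,KM} for computations in small cases and for context, and \cite{KV} for upper bounds on the degree.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\min\{\varepsilon/5,1/25\}$, let $m$ be large, and put
\[
h=\lceil m^{1/2+2\delta}\rceil,\qquad s=m^{3/2+3\delta},\qquad r_0=\lceil m^{1+3\delta}\rceil .
\]
Then $4h^2+r_0\le r$. By Proposition~\ref{pro:degree},
\begin{equation}\label{eq:hit}
\text{no nonzero polynomial of degree at most $2s$ vanishes on $\Sigma_{r_0}$.}
\end{equation}
Let $a_\la>0$. We distinguish two cases according to the number of boxes below row $h$.

\smallskip\noindent\emph{Case 1: $\sum_{i>h}\la_i\le2s$.}
Write $\IA_m=E\oplus E'$. Here $E$ is spanned by the monomials $x_ix_jx_k$ with at least two indices $\le h$, and $E'$ by the other monomials.
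An element of $E$ is a sum of at most $h^2$ products of three linear forms. Each such product is a sum of four cubes, so $E\subseteq\Sigma_{4h^2}$.

Let $F\ne0$ be a highest weight vector of weight $\la$. It has degree at most $2s$ in the coordinates of $E'$.
Let $\mathrm{pr}$ be the projection onto $E'$. Choose $e\in E$ such that the polynomial $g\mapsto F(e+\mathrm{pr}(g))$ is nonzero.
By \eqref{eq:hit}, it is nonzero at some $g\in\Sigma_{r_0}$. Since $e+\mathrm{pr}(g)\in E+g\subseteq\Sigma_r$, the type $\la$ occurs in $\IC[\Sigma_r]$.

\smallskip\noindent\emph{Case 2: $\sum_{i>h}\la_i>2s$.}
By \eqref{eq:hit} and the semigroup property, it suffices to write $\la$ as a sum of partitions $\mu$ with $a_\mu>0$ and $|\mu|\le4s$.
Call a column \emph{short} if its length is at most $h$, and \emph{long} otherwise.

There is an absolute constant $C_0$ such that, for every $\ell$, some rectangle with $\ell$ rows and $w_\ell\le C_0\ell^{2/3}$ columns has a positive plethysm coefficient.
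For large $\ell$, take $w_\ell=3\lceil\ell^{2/3}\rceil$ and apply Proposition~\ref{pro:pos} with $\tau=1/15$.
For the finitely many other $\ell$, take the weight of the discriminant of cubics in $\ell$ variables.

Split off such rectangles, for all $\ell\le h$, as long as possible. Each has size at most $s$.
At most $C_0h^{5/3}\le m$ short columns remain, and they have at most $C_0h^{8/3}\le s$ boxes.

Among any three columns, some nonempty subset has size divisible by $3$. So all but at most two of the long columns can be grouped into bundles whose sizes are divisible by $3$ and at most $3m$.
Group these bundles greedily into packets of size between $s$ and $s+3m$. There is at least one packet, because the long columns have more than $2s$ boxes.
Add all unused columns, long and short, to the last packet.

Every packet $\mu$ now satisfies $s\le|\mu|\le4s$. Its size is divisible by $3$; for the last packet this holds because $3$ divides $|\la|$.
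It has at most $m$ rows and at most $4s/h+m\le5m^{1+\delta}$ columns.
For $\tau=\delta/4$ we have $|\mu|^{2/3-\tau}\ge m^{1+3\delta/2}$, so Proposition~\ref{pro:pos} gives $a_\mu>0$.
\end{proof}

\section{Jucys--Murphy elements}\label{sec:jm}
We write $[n]=\{1,\dots,n\}$, and $\aS(I)$ for the group of permutations of a set $I$.
Representations of symmetric groups carry invariant inner products, and $\|\cdot\|$ is the operator norm when applied to operators.
For distinct $x,y,z$ we have
\begin{equation}\label{eq:three}
(xy)(xz)=(yz)(xy)=(xz)(yz).
\end{equation}

\begin{lemma}\label{lem:jm}
Let $I$ be a finite set and $o\notin I$. Put $J=\sum_{i\in I}(oi)$.
\begin{enumerate}
\item In any representation of $\aS(I\cup\{o\})$, the operator $J$ preserves the $\aS(I)$-isotypic component of type $\mu$. Its spectrum there lies in $[-\ell(\mu),\mu_1]$.
\item Let $W$ be a representation of $\aS(I)$ whose constituents have at most $L$ rows and at most $L$ columns. For disjoint $I',I''\subseteq I$, the block matrix $\big((ij)\big)_{i\in I',j\in I''}$ of operators on $W$ has norm at most $L$.
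\end{enumerate}
\end{lemma}
\begin{proof}
The element $J$ commutes with $\aS(I)$. Its eigenvalues on the $\mu$-isotypic component are contents of boxes that can be added to $\mu$; see \cite{OV}. This gives (1).

Part (2) is due to Biane \cite{Bia}. Right multiplication by $J$ is a self-adjoint operator on the induced representation $W\oplus\bigoplus_{i\in I}(oi)\otimes W$. By (1) it has norm at most $L$.
By \eqref{eq:three}, its block in position $(i,j)$, for $i\ne j$ in $I$, is $(ij)$.
\end{proof}

\section{Positivity of plethysm coefficients}\label{sec:pos}
This section proves Proposition~\ref{pro:pos}.
By \eqref{eq:pleth}, we must show that the character of $[\la]$ has a positive sum over $\aS_3\wr\aS_{n/3}$.
We enlarge the wreath product one triple at a time, and show that each step changes the sum by a factor close to $1$, up to an exponentially small additive error.
This is an induction in the style of Dobrushin's treatment of polymer models \cite{Dob}.

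We may assume $\tau\le1/6$. Throughout, $n$ is large in terms of $\tau$. Put $\alpha=\tau/14$ and
\[
L=n^{2/3-14\alpha},\quad w=n^{-1/3-\alpha},\quad \rho=n^{-5\alpha},\quad u_0=n^{1/3+2\alpha},\quad k_0=n^{1-6\alpha}.
\]
For a permutation $\pi$, let $\supp\,\pi$ be the set of points it moves. Let $c(\pi)$ be its number of cycles of length at least $2$. Define
\[
|\pi|=|\supp\,\pi|-c(\pi),\qquad \wt(\pi)=\rho^{c(\pi)}w^{|\pi|}.
\]
Note that $(\rho w)^{|\pi|}\le\wt(\pi)\le w^{|\pi|}$. Let $\chi$ be the trace on operators on $[\la]$, normalized by $\chi(1)=1$.

Given $p$ disjoint triples in $[n]$, let $\Pi$ be the sum of all elements of the corresponding subgroup $\aS_3\wr\aS_p$. It is a positive multiple of an orthogonal projection.
Fix one triple $b$. Let $G_q$ be the set of non-identity elements that permute $q$ triples cyclically, $b$ among them, and fix all other points. Then
\begin{equation}\label{eq:expand}
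\Pi=\Pi^{b}+\sum_{q\ge1}\sum_{g\in G_q}g\,\Pi^{g}.
\end{equation}
Here $\Pi^b$ and $\Pi^g$ are the corresponding sums for the remaining $p-1$ and $p-q$ triples.
We have $|G_q|\le6^qn^{q-1}$, and $|g|\ge\max\{1,3q-3\}$ for $g\in G_q$. Hence
\begin{equation}\label{eq:small}
\sum_{q\ge1}2^q\sum_{g\in G_q}w^{|g|}\le12w+12\sum_{q\ge2}(12n^{-3\alpha})^{q-1}\le n^{-\alpha}.
\end{equation}

\subsection{Permutations of large support}
We use the following inequality of Fomin and Lulov \cite{FL}. If $\nu\vdash k=qt$ and $\pi$ has $t$ cycles of length $q$, then the character of $[\nu]$ satisfies
\begin{equation}\label{eq:FL}
|\chi^\nu(\pi)|\le t!\,q^t\,(k!)^{-1/q}\,(\dim[\nu])^{1/q}.
\end{equation}

\begin{lemma}\label{lem:large}
Let $\mu\subseteq\la$, let $\pi\in\aS_{|\mu|}$ move $k\ge k_0$ points, and let $o$ be any point.
Then some average $\bar\pi$ of conjugates of $\pi$ by permutations of $\supp\,\pi\setminus\{o\}$ has norm at most $\wt(\pi)$ on $[\mu]$.
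\end{lemma}
\begin{proof}
Let $q_0=\lceil2/\alpha\rceil$. Sort the nontrivial cycles of $\pi$ into at most $q_0+1$ classes.
The cycle through $o$, if there is one, is a class by itself. The other cycles form one class for each length $2,\dots,q_0$, and one class for all greater lengths.

Average each class under conjugation by all permutations of its points that fix $o$. For a class on $k'$ points, the result is central in the group algebra of these $k'$ points.
Its norm is therefore at most the largest absolute value of a normalized character of a diagram $\nu\subseteq\la$ of size $k'$, evaluated on the class.

Call a class \emph{big} if $k'\ge\alpha k/(16(q_0+1))$. For a big class, the hook length formula and $L/k_0=\rho wn^{-2\alpha}$ give
\[
\dim[\nu]\ge\Big(\frac{k'}{2eL}\Big)^{k'},\qquad \frac{2e^2L}{k'}\le\rho w\,n^{-\alpha}.
\]
Suppose it consists of $t$ cycles of one length $q\le q_0$. Since $t!\,q^t(k'!)^{-1/q}\le e^t$ and $t\le k'-t$, \eqref{eq:FL} bounds its norm by $(\rho wn^{-\alpha})^{k'-t}$.

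Otherwise it has at most $k'/q_0$ cycles. The Murnaghan--Nakayama rule then bounds the character by $n^{k'/q_0}$, so the norm is at most $(\rho wn^{-\alpha/2})^{k'}$.

The classes that are not big have norm at most $1$, and contain at most $\alpha k/16$ points in total. The big classes contribute at least $k/4$ to $|\pi|$. Thus
\[
\|\bar\pi\|\le(\rho w)^{|\pi|}\,n^{\alpha k/16}\,n^{-\alpha k/8}\le\wt(\pi).\qedhere
\]
\end{proof}

By \eqref{eq:expand} and \eqref{eq:small}, the weights of the elements of $\aS_3\wr\aS_p$ sum to at most $2^p$. At most $n^{k_0+1}$ of these elements move fewer than $k_0$ points. So Lemma~\ref{lem:large} gives
\begin{equation}\label{eq:apriori}
\chi^\mu(\Pi)/\dim[\mu]\le n^{k_0+1}+2^p\le e^n\qquad\text{for all $\mu\subseteq\la$ with $|\mu|\ge3p$.}
\end{equation}

\subsection{The induction}
A \emph{frame} is a pair $(A,X)$. Here $A\subseteq[n]$ has size at most $2n/3$, and $X$ is an orthogonal projection on $[\la]$ that commutes with $\aS(A^c)$.
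For $p$ disjoint triples in $A^c$, put
\[
M_p(A,X)=\chi(X\Pi)+2^{-n}\beta^{|A|}\chi(X),\qquad\beta=120 .
\]
Both terms are nonnegative, and neither depends on the choice of the triples.

\begin{proposition}\label{pro:ind}
Let $(A,X)$ be a frame. Let $Y$ be an operator on $[\la]$ with $\|Y\|\le1$ that commutes with $\aS(A^c)$. Let $\pi\in\aS_n$ move at most one point of $A$.
Then, for any $p$ disjoint triples outside $A\cup\supp\,\pi$,
\begin{equation}\label{eq:claim}
|\chi(XY\pi\Pi)|\le\wt(\pi)\,M_p(A,X).
\end{equation}
Moreover, every frame satisfies
\begin{equation}\label{eq:level}
M_{p-1}(A,X)\le2M_p(A,X)\qquad\text{for }1\le p\le|A^c|/3.
\end{equation}
\end{proposition}

Proposition~\ref{pro:pos} follows at once. For the frame $(\emptyset,1)$, inequality \eqref{eq:level} gives $M_{n/3}\ge2^{-n/3}>2^{-n}$. So $\chi(\Pi)>0$ for $p=n/3$, which means $a_\la>0$.

\begin{proof}
We use induction on $p$. For fixed $p$ we use induction on $k=|\supp\,\pi\setminus A|$, for all frames simultaneously.

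By \eqref{eq:expand}, \eqref{eq:small} and both statements for smaller $p$, we have
\[
|M_p-M_{p-1}|\le\sum_q\sum_{g\in G_q}\wt(g)\,M_{p-q}\le n^{-\alpha}M_{p-1}.
\]
This proves \eqref{eq:level}. We turn to \eqref{eq:claim}, and write $E=\chi(XY\pi\Pi)$.

The operator $X\Pi$ is positive semidefinite, so $|\chi(XZ\Pi)|\le\|Z\|\,\chi(X\Pi)$ for every operator $Z$.
This settles $k=0$, where $\pi=1$.
It also settles $k\ge k_0$, since $E$ does not change when $\pi$ is replaced by the average $\bar\pi$ of Lemma~\ref{lem:large}. Here $o$ is the moved point of $A$, if there is one.

Suppose next that $k<k_0$ and $|A|\ge n/2$. Averaging $\Pi$ under conjugation by $\aS(A^c)$ and using \eqref{eq:apriori} gives $|E|\le e^n\chi(X)$.
On the other hand, $\wt(\pi)\ge2^{-n}$ and $\beta^{n/2}\ge(4e)^n$. So \eqref{eq:claim} holds.

There remains the case $1\le k<k_0$ and $|A|<n/2$. If $\pi$ moves no point of $A$, we add one moved point to $A$. This lowers $k$ by one and multiplies $M_p$ by at most $\beta$.
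It therefore suffices to prove
\begin{equation}\label{eq:goal}
|E|\le\beta^{-1}\wt(\pi)\,M_p(A,X)
\end{equation}
when $\pi$ moves a point $o\in A$, $|A|\le n/2+1$ and $1\le k<k_0$.
Let $\sigma$ be the cycle of $\pi$ through $o$. Let $U$ be the set of its other points, and $u=|U|$.

\smallskip\noindent\emph{Case 1: $u\ge u_0$.}
Write $\pi=\sigma\pi''$. In $E$ we may replace $\sigma$ by its average $\bar\sigma$ under conjugation by $\aS(U)$.
This is the average of all full cycles on $U\cup\{o\}$, so it vanishes on every irreducible representation that is not a hook.
Hence $\bar\sigma=Q\bar\sigma$, where $Q$ is the projection onto the hook isotypic components of $\aS(U)$.
So $E=\chi\big((XQ)(Y\bar\sigma)\pi''\Pi\big)$, and by induction
\begin{equation}\label{eq:hook}
|E|\le\wt(\pi'')\,M_p(A\cup U,XQ).
\end{equation}

For $S\subseteq U$, let $Q_S$ be the product of the antisymmetrizing projection of $S$ and the symmetrizing projection of $U\setminus S$.
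The sum $\sum_SQ_S$ is central and positive semidefinite.
On the hook with $b$ rows, the terms with $|S|=b$ contribute the scalar $\binom ub/\binom{u-1}{b-1}\ge1$. Thus $Q\le\sum_SQ_S$.

We build the frame $(A\cup U,XQ_S)$ from $(A,X)$ by adding one point at a time. Let $(A',X')$ be the current frame.
Adding $j$ as the $i$-th point of $S$ or of $U\setminus S$ replaces $X'$ by
\[
X'\cdot\frac1i\Big(1\pm\sum_x(xj)\Big),
\]
where $x$ runs over the $i-1$ earlier points of that set.
By \eqref{eq:claim} for $k=1$, we have $|\chi(X'(xj)\Pi)|\le\rho w\,M_p(A',X')$.
Averaging $j$ over the complement of $A'$ and using Lemma~\ref{lem:jm} gives $|\chi(X'(xj))|\le(3L/n)\chi(X')\le\rho w\,\chi(X')$.
So this step multiplies $M_p$ by at most $(1+\beta)(1/i+\rho w)$.

Since $|S|!\,(u-|S|)!\ge(u/2e)^u$, the product of these factors is at most $\big(2e(1+\beta)(1/u+\rho w)\big)^u$.
Now sum over $S$ and use $1/u\le wn^{-\alpha}$. We obtain
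\[
M_p(A\cup U,XQ)\le\big(8e(1+\beta)\,n^{-\alpha}w\big)^u M_p(A,X)\le\beta^{-1}\rho w^u\,M_p(A,X).
\]
Together with \eqref{eq:hook}, this is \eqref{eq:goal}.

\smallskip\noindent\emph{Case 2: $u<u_0$.}
Let $j=\pi^{-1}(o)$ and $\pi'=(oj)\pi$, so that $\pi'$ fixes $j$.
The operator $J=\sum_{i\notin A}(oi)$ commutes with $\aS(A^c)$ and has norm at most $L$.
Put $E_i=\chi(XY(oi)\pi'\Pi)$ and $B=\wt(\pi)M_p(A,X)$. By induction, applied to $YJ/L$ and $\pi'$,
\[
\Big|\sum_{i\notin A}E_i\Big|\le\frac{L}{\rho w}\,B .
\]
There are four kinds of points $i\notin A$.
\begin{enumerate}
\item \emph{$\pi'$ fixes $i$, and $i$ lies in no triple.} Then $E_i=E$, by conjugation with $(ij)$ when $i\ne j$.

\item \emph{$i$ lies in a triple $b$.} Expand both $E_i$ and $E$ by \eqref{eq:expand}. The terms with $\Pi^b$ agree, by conjugation with $(ij)$.
The other terms involve the permutations $(oi)\pi'g$ and $\pi g$. Both have weight at most $\wt(\pi)w^{|g|}$.
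By induction on $p$, together with \eqref{eq:level} and \eqref{eq:small}, we get $|E_i-E|\le2n^{-\alpha}B$.

\item \emph{$i$ lies on a nontrivial cycle of $\pi'$ that avoids $o$.} Then $(oi)\pi'$ has weight $\wt(\pi)/\rho$. By induction on $k$, we get $|E_i|\le B/\rho$. There are fewer than $k_0$ such points.

\item \emph{$i$ lies on the cycle of $\pi'$ through $o$.} Multiplication by $(oi)$ splits this cycle in two, so $|(oi)\pi'|=|\pi|-2$.
For all but at most two such $i$, both pieces are nontrivial, and then $|E_i|\le\rho B/w^2$. For the exceptions, $|E_i|\le B/(\rho w^2)$. There are fewer than $u_0$ such points.
\end{enumerate}
At least $n/3$ points are of the first two kinds. Therefore
\[
\frac n3\,|E|\le\Big(\frac L{\rho w}+2n^{1-\alpha}+\frac{k_0}{\rho}+\frac{u_0\rho}{w^2}+\frac2{\rho w^2}\Big)B\le6n^{1-\alpha}B .
\]
This implies \eqref{eq:goal}.
\end{proof}

\section{Symmetrizers on Kronecker invariants}\label{sec:rankone}
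The notation of this section is independent of Section~\ref{sec:pos}.
Consider a real orthogonal representation of $\aS_n\times\aS_n\times\aS_n$. Write $a_{ij},b_{ij},c_{ij}$ for the action of $(ij)$ in the three factors.
A vector $F$ is \emph{diagonal} if $a_{ij}b_{ij}c_{ij}F=F$ for all $i\ne j$.
For $S\subseteq[n]$, let $P_S$ be the projection onto the invariants of $\aS(S)^3$, and put $P_p=P_{[p]}$.

Let $F$ be a diagonal unit vector in an isotypic representation of type $(\la,\mu,\nu)$. We prove two criteria for $P_kF\neq0$.

\begin{lemma}\label{lem:thin}
If $\ell(\la),\ell(\mu)\le m$ and $n>k+2km+k^2\ell(\nu)$, then $P_kF\ne0$.
\end{lemma}

\begin{proposition}\label{pro:sym}
Suppose that each of $\la,\mu,\nu$ fits in a rectangle with area at most $Q$ and both sides at most $L$. Let $K=2^{14}$. If
\begin{equation}\label{eq:hyp}
n\ge KkL\sqrt{1+\ln k}\qquad\text{and}\qquad n^2\ge Kk^3Q,
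\end{equation}
then $P_kF\ne0$.
\end{proposition}

Put $v_p=P_pF$, and let $1\le p<n$. For $j>p$, let $A_j=\sum_{i\le p}a_{ij}$, and define $B_j$ and $C_j$ likewise. These operators commute with $P_p$.
On a diagonal vector, it suffices to symmetrize in two of the three factors. Hence
\begin{equation}\label{eq:step}
(p+1)^2P_{[p]\cup\{j\}}F=(1+A_j)(1+B_j)v_p .
\end{equation}
Assume $v_p\neq0$, and write $\langle Z\rangle_p=\langle v_p,Zv_p\rangle/\|v_p\|^2$. Define
\[
\gamma_p^a=\sum_{j>p}\langle a_{1j}\rangle_p,\qquad \gamma_p=\gamma_p^a+\gamma_p^b+\gamma_p^c,\qquad N=\sum_{j>p}a_{1j}b_{1j},
\]
where $\gamma^b_p$ and $\gamma_p^c$ are analogous to $\gamma_p^a$. Pairing \eqref{eq:step} with $v_p$ and summing over $j$ gives
\begin{equation}\label{eq:R}
R_p:=(n-p)(p+1)^2\frac{\|v_{p+1}\|^2}{\|v_p\|^2}=n-p+p(\gamma_p^a+\gamma_p^b)+p^2\langle N\rangle_p .
\end{equation}

The vector $v_p$ is diagonal for the permutations of $\{p+1,\dots,n\}$. Its constituents for the joint action of these permutations in the first two factors are therefore subdiagrams of $\nu$.
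By Lemma~\ref{lem:jm}, the spectral measure of $N$ at $v_p$ is supported in $[-\ell(\nu),\nu_1]$. The same lemma gives $-\ell(\la)\le\gamma_p^a\le\la_1$, and similarly for the other factors.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
By \eqref{eq:R}, $R_p\ge n-p-2pm-p^2\ell(\nu)>0$ for $p=1,\dots,k-1$ in turn.
\end{proof}

For the rest of the section we assume the hypotheses of Proposition~\ref{pro:sym}. Note that $Q\ge n$, so $n\ge Kk^3$. Put
\[
z=\sum_{j\ge2}(a_{1j}+b_{1j}+c_{1j})F,\qquad y=\sum_{j\ge3}a_{1j}b_{2j}F,\qquad g_p=\frac{\langle y,v_p\rangle}{\|v_p\|^2}\quad(p\ge2),
\]
and set $g_1=0$. We shall show that $g_p$ starts near $0$ and can decrease only slowly.

\begin{lemma}\label{lem:mono}
If $v_p\neq0$, then
\begin{equation}\label{eq:Rg}
R_p=n-p^3+3p(p-1)+p\gamma_p+p(p-1)g_p .
\end{equation}
If moreover $p\ge2$ and $R_p>0$, then $g_{p+1}\ge g_p-(\gamma_{p+1}-\gamma_p+3)/(p-1)$.
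\end{lemma}
\begin{proof}
For $j>p$, the vector $a_{ij}F$ has the same inner product with $v_p$ for all $i\le p$. Since $A_j$ commutes with $P_p$, we get
\begin{equation}\label{eq:mixed}
\langle a_{1j}F,v_p\rangle=\tfrac1p\langle A_jv_p,v_p\rangle=\langle a_{1j}v_p,v_p\rangle.
\end{equation}
It follows that $\langle z,v_p\rangle/\|v_p\|^2=\gamma_p+3(p-1)$.

Since $a_{ij}b_{ij}F=c_{ij}F$, the right side of \eqref{eq:step} equals
\[
P_p\big(1+p(a_{1j}+b_{1j}+c_{1j})+p(p-1)a_{1j}b_{2j}\big)F .
\]
Sum over $j>p$, and complete the sums to $z$ and $y$. Each missing term has $j\le p$ and is sent to $v_p$ by $P_p$.
Since $n-p-3p(p-1)-p(p-1)(p-2)=n-p^3$, we obtain
\begin{equation}\label{eq:sum}
(p+1)^2\sum_{j>p}P_{[p]\cup\{j\}}F=P_p\big((n-p^3)F+pz+p(p-1)y\big).
\end{equation}
Pairing with $F$ gives \eqref{eq:Rg}.

Now let $p\ge2$. Put $x=y+z/(p-1)$ and $\xi_q=\langle x,v_q\rangle/\|v_q\|^2$. The vector $x$ is diagonal for the permutations of $\{3,\dots,n\}$. Pairing \eqref{eq:sum} with $x$ and using the Cauchy--Schwarz inequality gives
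\[
R_p\,\xi_{p+1}=(n-p^3)\xi_p+p(p-1)\frac{\|P_px\|^2}{\|v_p\|^2}\ge\big(n-p^3+p(p-1)\xi_p\big)\xi_p=R_p\,\xi_p .
\]
So $\xi_{p+1}\ge\xi_p$, which is the second assertion.
\end{proof}

\begin{lemma}\label{lem:drift}
If $p<k$ and $R_p\ge n/2$, then
\[
|\gamma_{p+1}-\gamma_1|\le\frac{114\,pL^2+p^2(24Q+12L|g_p|)}{n}.
\]
\end{lemma}
\begin{proof}
For $j>p$, put $D_j=\sum_{i>p,\,i\ne j}c_{ij}$. This operator commutes with $P_p$.
By \eqref{eq:mixed} for the set $[p]\cup\{j\}$, we have $\gamma^c_{p+1}\|v_{p+1}\|^2=\langle D_jv_p,P_{[p]\cup\{j\}}F\rangle$. So \eqref{eq:step} gives
\[
R_p\,\gamma_{p+1}^c=\sum_{j>p}\big\langle(1+A_j)(1+B_j)D_j\big\rangle_p .
\]
We expand the product and estimate the terms.

First, the sum of $c_{ij}$ over all ordered pairs $i\neq j$ acts as the scalar $n\gamma_1^c$. Hence
\[
\sum_j\langle D_j\rangle_p=n\gamma_1^c-p(p-1)-2p\gamma_p^c .
\]

Second, split $D_j=D_j^<+D_j^>$ according to whether $i<j$ or $i>j$. Each of the families $(D_j^<)_j$ and $(D_j^>)_j$ consists of commuting Jucys--Murphy elements of norm at most $L$.
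For real numbers $|t_j|\le L$, we have $\|\sum_jt_ja_{1j}\|\le2L^2$. Indeed, the positive and negative parts are each $L$ times a convex combination of sums over subsets.
Passing to joint eigenspaces, we get
\[
\Big|\sum_j\langle A_jD_j\rangle_p\Big|=p\,\Big|\sum_j\langle a_{1j}D_j\rangle_p\Big|\le4pL^2 .
\]
The same bound holds with $B_j$ in place of $A_j$.

Third, $c_{ij}v_p=a_{ij}b_{ij}v_p$ for $i,j>p$. With \eqref{eq:three} this gives
\[
\sum_j\langle A_jB_jD_j\rangle_p=p^2\big(\langle N^2\rangle_p-(n-p)\big).
\]
The inequality $\langle(\nu_1-N)(N+\ell(\nu))\rangle_p\ge0$ yields $\langle N^2\rangle_p\le Q+L|\langle N\rangle_p|$.
By \eqref{eq:R}, we have $p^2|\langle N\rangle_p|\le|R_p-n|+p+2pL$.

Together these estimates give
\[
R_p\,|\gamma^c_{p+1}-\gamma_1^c|\le2L|R_p-n|+2p^2Q+13pL^2 .
\]
By symmetry, the same holds for the other two factors.
Finally, $|R_p-n|\le p^3+3pL+p^2|g_p|$ by \eqref{eq:Rg}, and $pL\le n\le Q$. The lemma follows.
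\end{proof}

\begin{lemma}\label{lem:start}
We have $v_2\neq0$ and $|g_2|\le400\big(\sqrt L+L^2/n\big)$.
\end{lemma}
\begin{proof}
Write $\langle Z\rangle=\langle F,ZF\rangle$. This is unchanged when the points are relabelled in all three factors at once.
Choose disjoint sets $I_1,\dots,I_5$ of size $s=\lfloor n/5\rfloor\ge n/6$.
The bounds below hold for every permutation of the letters $a,b,c$.

Averaging each point that appears only once over its own set $I_i$, we get from Lemma~\ref{lem:jm}(1)
\[
|\langle a_{13}b_{23}\rangle|\le(L/s)^2,\qquad|\langle a_{13}b_{23}c_{43}\rangle|\le(L/s)^3 .
\]
By \eqref{eq:three}, $\langle a_{13}a_{14}b_{23}b_{24}\rangle=\langle c_{34}a_{13}b_{23}\rangle$. So this number also has absolute value at most $(L/s)^3$.
Consequently, for any set $I$ of $s$ points other than $1$ and $2$,
\begin{equation}\label{eq:path}
\Big\|\sum_{i\in I}a_{1i}b_{2i}F\Big\|^2\le s+L^3/s .
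\end{equation}

Put $t_{ijl}=a_{ij}b_{il}c_{jl}$, $\kappa=\langle t_{123}\rangle$ and $\kappa'=\langle t_{123}t_{543}\rangle$. By \eqref{eq:three},
\[
\kappa'=\langle b_{15}a_{45}c_{24}F,\;a_{12}b_{13}c_{23}F\rangle .
\]
Let the points $1,\dots,5$ range over $I_1,\dots,I_5$, and sum.
The sums over $I_3$ and over $I_4$ are vectors of the form \eqref{eq:path}. The sum over $I_5$ applies the block matrix $(b_{ij})_{i\in I_1,j\in I_5}$, which has norm at most $L$ by Lemma~\ref{lem:jm}(2).
The Cauchy--Schwarz inequality over $I_1\times I_2$ gives
\[
s^5|\kappa'|\le Ls^2(s+L^3/s).
\]
For a fixed $l\in I_3$, we also have
\[
s^4\kappa^2\le\Big\|\sum_{i\in I_1,\,j\in I_2}t_{ijl}F\Big\|^2\le s^2+2s^3(L/s)^3+s^4|\kappa'| .
\]
Hence $\kappa^2\le2L/s^2+3L^4/s^4$.

Now $v_2=\frac14(1+a_{12}+b_{12}+c_{12})F$ and $|\langle a_{12}\rangle|\le L/(n-1)$. So $\|v_2\|^2\ge1/8$. Furthermore,
\[
4\langle v_2,y\rangle=(n-2)\big(\langle a_{13}b_{23}\rangle+\langle a_{12}a_{13}b_{23}\rangle+\langle b_{12}b_{23}a_{13}\rangle+\kappa\big).
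\]
By \eqref{eq:three}, the two middle terms equal $\langle c_{23}a_{12}\rangle$ and $\langle c_{13}b_{12}\rangle$.
Thus $|g_2|\le2n(|\kappa|+3L^2/s^2)$, which implies the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:sym}]
Put $H=1+\ln k$ and $\Gamma=n/(8k^2)$. We show by induction on $t<k$ that $g_t\ge-\Gamma$ and $R_t\ge n/2$. This gives $v_k\ne0$.

The second inequality follows from the first, because \eqref{eq:Rg} gives $R_t\ge n-k^3-3kL-k^2\Gamma\ge n/2$.
The first is trivial for $t=1$.
By \eqref{eq:hyp}, both $\sqrt L$ and $L^2/n$ are small compared with $n/k^2$; precisely, they are at most $n/(Kk^2)$ and $n/(K^2k^2)$. So Lemma~\ref{lem:start} gives $|g_2|\le\Gamma/4$.

Let $t\ge3$. Choose $t_0\in\{2,\dots,t-1\}$ with $g_{t_0}$ maximal, and put $G=\max\{g_{t_0},\Gamma\}$.
Then $g_{t_0}\ge-\Gamma/4$, and $|g_p|\le G$ for all $p<t$.
With $\Delta_q=\gamma_q-\gamma_1$, Lemma~\ref{lem:drift} gives, for $2\le q\le t$,
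\[
|\Delta_q|\le(q-1)E_1+(q-1)^2E_2,\qquad E_1=\frac{114L^2}{n},\quad E_2=\frac{24Q+12LG}{n}.
\]
By Lemma~\ref{lem:mono} and summation by parts,
\begin{align*}
g_{t_0}-g_t&\le3H+\frac{\Delta_t}{t-2}-\frac{\Delta_{t_0}}{t_0-1}+\sum_{q=t_0+1}^{t-1}\frac{\Delta_q}{(q-1)(q-2)}\\
&\le3H+4HE_1+5kE_2\\
&=\Big(3H+\frac{456HL^2}{n}+\frac{120kQ}{n}\Big)+\frac{60kL}{n}\,G\;\le\;\frac\Gamma4+\frac G4 .
\end{align*}
The last step uses \eqref{eq:hyp} and $H\le k$. Whether $G=\Gamma$ or $G=g_{t_0}$, it follows that $g_t\ge-\Gamma$.
\end{proof}

\section{Absence of equations of low degree}\label{sec:degree}
This section proves Proposition~\ref{pro:degree}. Let $V=\IR^m\otimes\IR^m\otimes\IR^m$.
A form $F$ of degree $n$ on $V$ is a diagonal vector in $\big((\IR^m)^{\otimes n}\big)^{\otimes3}$. All its constituents have at most $m$ rows in each factor.
The $k$-th tensor powers of rank one tensors span $(\Sym^k\IR^m)^{\otimes3}$. Hence $P_kF\ne0$ if and only if $\partial_x^kF\ne0$ for some rank one tensor $x\in V$.

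\begin{lemma}\label{lem:der}
Let $F\neq0$ be a form of degree $n$ on $V$, and let $\Lambda\ge1+\ln n$. If $n\ge2^{15}(k^3\Lambda^6+km\Lambda^4)$, then $P_kF\ne0$.
\end{lemma}
\begin{proof}
Suppose $P_kF=0$. We may replace $F$ by a nonzero isotypic component, say of type $(\la,\mu,\nu)$.

If every rectangle in $\la$ has area at most $n_1$, then $\la_i\le n_1/i$ for all $i$. So $\la$ contains a rectangle of area $n_1\ge n/\Lambda$.
Let $e$ be the corresponding central idempotent of $\aS_{n_1}$, acting in the first factor.

We claim that $eF\ne0$. Otherwise, since $F$ is diagonal, every $\aS_n$-conjugate of $e$ would annihilate $F$. But the sum of these conjugates acts on $[\la]$ as a positive scalar.

The vector $eF$ is diagonal for $\aS_{n_1}$ and is annihilated by $P_k$. Pass to a nonzero isotypic component for $\aS_{n_1}^3$, and repeat the step in the second and in the third factor.
We obtain a nonzero diagonal isotypic vector for $\aS_{n'}^3$ that is annihilated by $P_k$, where
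\[
n'\ge n/\Lambda^3\ge2^{15}(k^3\Lambda^3+km\Lambda).
\]
Each of its three diagrams has at most $m$ rows, and fits in a rectangle of area at most $Q=\Lambda^2n'$.

If one of the diagrams has at most $n'/(2k^2)$ rows, then Lemma~\ref{lem:thin} gives a contradiction.
Otherwise all three have at most $2k^2\Lambda^2$ columns. Then \eqref{eq:hyp} holds for $n'$ with $L=\max\{m,2k^2\Lambda^2\}$, and Proposition~\ref{pro:sym} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:degree}]
Multiplication of linear forms maps $\IC^m\otimes\IC^m\otimes\IC^m$ onto $\IA_m$, and sends each rank one tensor into $\Sigma_4$.
Pull back the given polynomial, and take a nonzero homogeneous component of its real or imaginary part.
We obtain a nonzero real form on $V$, of degree at most $d$, that vanishes on all sums of $r'=\lfloor r/4\rfloor$ rank one tensors. We allow zero summands.

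Suppose a form $F$ vanishes on all sums of $j\ge1$ rank one tensors, and $x$ has rank one. Then $\partial_x^kF$ vanishes on all sums of $j-1$ rank one tensors, since $F(T+tx)=0$ for every such sum $T$ and every $t$.

For $1\le n\le d$, put
\[
\phi(n)=2^{-16}\min\Big\{\frac{n^{1/3}}{\Lambda^2},\frac{n}{m\Lambda^4}\Big\},\qquad k(n)=\max\{1,\lfloor\phi(n)\rfloor\}\ge\frac{\phi(n)}2 .
\]
Every nonzero form of degree $n$ has a nonzero derivative of order $k(n)$ in some rank one direction. This is trivial if $k(n)=1$, and follows from Lemma~\ref{lem:der} otherwise.

Take such derivatives until a nonzero constant is reached. A nonzero constant does not vanish at the origin, so more than $r'$ steps are needed.
Since $\phi$ is increasing, the number of steps is at most
\[
\sum_{n=1}^d\frac2{\phi(n)}\le2^{17}\Big(\frac32\,d^{2/3}\Lambda^2+m\Lambda^5\Big).
\]
This proves the proposition, and completes the proof of Theorem~\ref{thm:main}.
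\end{proof}

\end{document}
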